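# Localization of a polymer in random media: Proof of one-step replica symmetry breaking in the limit of large dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper we study, without replicas, a closed Gaussian chain in a static random potential and a harmonic trap of strength $\mu$, in the limit of large spatial dimension. For all values of the parameters we prove that the quenched free energy is a stationary value of the Gaussian replica functional, with a glass order parameter independent of arc length. For short range correlations at most one step of replica symmetry breaking occurs. For long chains in a large volume we prove that the equilibrium solution is unique, and we identify it. There is a glass transition at a chain length $L_c\propto|\ln\mu|^{1/2}$, beyond which the localized states have Poisson–Dirichlet weights with break point $x_c\simeq L_c/L$. We also obtain the radius of gyration. The variational formulas discussed by Shiferaw and Goldschmidt follow, with their prefactors, as a limiting case.

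## I. Introduction

A long Gaussian chain in a quenched random potential curls up in a deep well [1,2]. The same problem describes a quantum particle in a random potential at low temperature, and it is closely related to that of flux lines among columnar defects [3,4]. For uncorrelated disorder of strength $g$ in a volume $\mathcal V$ of dimension $d<4$, Cates and Ball [2] estimated the chain size as $(g\ln\mathcal V)^{-1/(4-d)}$. Goldschmidt [5] obtained this law from a variational calculation with 1-step replica symmetry breaking (RSB). Shiferaw and Goldschmidt [6] found that this solution replaces the replica symmetric (RS) one at a critical chain length. They explained its break point $x_c\propto1/L$ by the extreme value statistics of localized states.

These calculations rest on a Gaussian trial Hamiltonian, on the replica limit, and on three assumptions. Correlations between replicas do not depend on arc length, correlations within a replica depend only on differences of arc length, and one step of RSB suffices. The Gaussian approximation is expected to become exact in large dimension [3,7].

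Later rigorous work has followed two lines. The first concerns white noise in a fixed dimension. Dumaz and Labbé [8] described the lowest states for $d=1$, Kim, Kim and Yi [9] obtained stable laws for the corresponding partition sum, and Refs. [10,11] give the leading behavior of the lowest energies for $d=2,3$.

The second line concerns mean field models. The classical particle in large dimension has been solved [12–14], as have elastic manifolds and directed polymers, in which each monomer sees its own independent potential [14,15]. Here all monomers see the same potential, and the closest analogue is a quantum spin glass. For those systems Manai and Warzel [16] proved a Parisi formula with an operator-valued order parameter. They work with scalar order parameters in a modified Sherrington–Kirkpatrick model from which the self-overlap term is removed [17]. For a polymer that term is the self-attraction of the chain, and it has to be kept. We know of no earlier proof of the replica solution for the present model.

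We have two goals. The first is to derive the replica equations in large dimension, together with the three assumptions, for arbitrary chain length, confinement and disorder strength. The second is to determine the equilibrium solution for long chains in a large volume, which is the situation considered in Refs. [5,6]. The main step combines Gaussian interpolation [18,19] with an inequality that follows from the mapping to a quantum particle and holds in every potential.

## II. The Model

We consider closed chains in $N$ dimensions, with Hamiltonian
$$H=\int_0^Ldu\left[\frac M2\dot{\mathbf R}^2+\frac\mu2\mathbf R^2+V(\mathbf R)\right].\tag{2.1}$$
Closed chains are also used in the variational calculation of Refs. [5,6]. We set $\beta=1$. The potential is Gaussian with zero mean and
$$\overline{V(\mathbf x)V(\mathbf x')}=Nf(|\mathbf x-\mathbf x'|^2/N),\qquad f(y)=\int_0^\infty e^{-py}\nu(dp).\tag{2.2}$$
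Here $\nu\neq0$ is a positive measure on $(0,\infty)$ with a finite exponential moment. Thus $f$ is positive, decreasing and convex. We write $\sigma=-2f'$.

Our main example is
$$f_d(y)=\frac gd\,[\pi(\xi^2+2y)]^{-d/2},\qquad \nu(dp)\propto g\,p^{d/2-1}e^{-\xi^2p/2}dp,\tag{2.3}$$
with $d,\xi>0$. This is the correlator of Ref. [6], averaged over a $d$-dimensional Gaussian separation of variance $y$ and divided by $d$. With this choice the functional of Sec. IV is the Gaussian variational functional of the $d$-dimensional problem, per dimension.

Let $P$ denote the average over chains with $V=0$. Each component is then Gaussian with inverse covariance $K=-M\partial_u^2+\mu$. We want
$$\phi=\lim_{N\to\infty}\frac1N\overline{\ln P[e^{-U}]},\qquad U=\int_0^LV(\mathbf R(u))\,du.\tag{2.4}$$
Brackets denote thermal averages, over independent chains $\mathbf R^1,\mathbf R^2,\dots$ in the same potential.

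Write $\mathbf R=\mathbf X+\mathbf Y(u)$, where $\mathbf X$ is the center of mass, and let $C_{\mathbf R}(u,v)=\mathbf Y(u)\cdot\mathbf Y(v)/N$. This belongs to the space of continuous symmetric kernels with zero mean in each variable, which we equip with the supremum norm. For any such kernel put
$$B(u,v)=C(u,u)+C(v,v)-2C(u,v),\qquad a=\frac1L\,{\rm Tr}\,C.\tag{2.5}$$
For $C=C_{\mathbf R}$, $NB$ is the squared distance between two monomers and $Na$ is the squared radius of gyration.

For two chains put $y(u,v)=|\mathbf R^1(u)-\mathbf R^2(v)|^2/N$. The covariance of $U$ is $N\iint f(y)\,du\,dv$, and the mean of $y$ over $u$ and $v$ is
$$\bar y=a^1+a^2+|\mathbf X^1-\mathbf X^2|^2/N.\tag{2.6}$$

By a *phase* we mean a point in the support of a subsequential limit, as $N\to\infty$, of the law of $C_{\mathbf R}$ under $\overline{\langle\cdot\rangle}$. The letter $c$ denotes positive constants that may change from line to line.

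## III. The Path Integral Mapping

Thermal averages are traces involving
$$\hat H=-\frac1{2M}\nabla^2+\frac\mu2\mathbf x^2+V(\mathbf x),\tag{3.1}$$
whose eigenvalues we call $E_0\le E_1\le\cdots$. In this section $V$ is any continuous potential of subquadratic growth.

### A. A bound on increments

If $|\nabla\chi|\le\kappa$ and $0\le s\le L$, then
$$\left\langle e^{\chi(\mathbf R(s))-\chi(\mathbf R(0))}\right\rangle\le e^{s\kappa^2/2M}.\tag{3.2}$$
This is a form of Gaussian domination [20]. We prove it by applying the method of Davies [21] to $k$ fermions. By Fatou's lemma we may take $\chi$ bounded.

Let $T_s=e^{\chi}e^{-s\hat H}e^{-\chi}$, and let $\Psi_s=T_s^{\otimes k}\Psi$ with $\Psi$ real and antisymmetric. Integration by parts gives
$$\frac12\frac d{ds}\|\Psi_s\|^2=-\sum_{i=1}^k\Big(\Psi_s,\Big[\hat H_i-\frac{|\nabla\chi(\mathbf x_i)|^2}{2M}\Big]\Psi_s\Big)\le-\sum_{j<k}\Big(E_j-\frac{\kappa^2}{2M}\Big)\|\Psi_s\|^2 .$$
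Hence the singular values $t_0\ge t_1\ge\cdots$ of $T_s$ satisfy $\prod_{j<k}t_j\le\prod_{j<k}e^{-s(E_j-\kappa^2/2M)}$ for every $k$.

For decreasing positive sequences, inequalities between all partial products imply the inequality between the sums [22]. Therefore
$${\rm Tr}\,T_se^{-(L-s)\hat H}\le\sum_jt_je^{-(L-s)E_j}\le e^{s\kappa^2/2M}\,{\rm Tr}\,e^{-L\hat H},$$
which is Eq. (3.2).

Now take for $\chi$ a multiple of the distance to a monomer of a second chain. Moving one monomer at a time and using the Schwarz inequality, we see that $\sqrt{Ny(u,v)}-\sqrt{Ny(u',v')}$ is sub-Gaussian with variance parameter $2L/M$. Let $D$ be the mean of $[\sqrt{y(u,v)}-\sqrt{y(u',v')}]^2$ over the four arc lengths. Jensen's inequality gives
$$\left\langle e^{NMD/8L}\right\rangle\le2.\tag{3.3}$$
So the distance between two chains does not depend on the monomers at which it is measured, up to events of exponentially small probability. The same bound holds when distances are measured in a subset of the coordinates, with $N$ replaced by their number.

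### B. Reflection positivity

Fix $s<L/2$ and let $A_t=e^{-B(t,t+s)}$. Let $\mathsf A$ be the symmetric operator with kernel $e^{-s\hat H}(\mathbf x,\mathbf x')\,e^{-|\mathbf x-\mathbf x'|^2/N}$. For $s\le t\le L-s$ the eigenfunction expansion gives
$$\langle A_0A_t\rangle=\frac{\sum_{mn}|\mathsf A_{mn}|^2e^{-(L/2-s)(E_m+E_n)}\cosh[(E_m-E_n)(t-L/2)]}{\sum_me^{-LE_m}}.\tag{3.4}$$

Also, given $\mathbf R(0)$ and $\mathbf R(L/2)$, the two halves of the chain are independent and have mirror image laws. If $\mathbf F$ is a bounded vector function of one half and $\mathbf F^*$ is its mirror image, then
$$\langle\mathbf F\cdot\mathbf F^*\rangle\ge0.\tag{3.5}$$

## IV. The Replica Variational Functional

We now write the functional in a convenient form and state what is proved about it. The internal modes contribute
$$I(C)=\tfrac12{\rm Tr}\,[KC-1-\ln(KC)],\qquad\mathcal E(C)=\tfrac12\iint f(B)\,du\,dv.\tag{4.1}$$
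Operators act on functions of zero mean. The convex function $I$ is the relative entropy of the Gaussian law with covariance $C$, and is infinite if $C$ is not a covariance.

The glass order parameter is a probability measure $\zeta$ on $[0,\infty)$ with mean $y_*=2/(L\mu)$. Put
$$\Delta(y)=\int\min(y,y')\,\zeta(dy'),\qquad S(\zeta)=\int_0^\infty\left[\frac1{\Delta(y)}-\frac1{\min(y,y_*)}\right]dy\ge0,\tag{4.2}$$
$$\mathcal F(C,\zeta)=-I(C)+\mathcal E(C)+\frac12S(\zeta)-\frac{L^2}2\int f(2a+y)\,\zeta(dy).\tag{4.3}$$

Let $h(y)=L^2f(2a+y)$, and let $\tilde V$ be a Gaussian potential with covariance $Nh(|\mathbf x-\mathbf x'|^2/N)$. The known solution for a classical particle, recalled in the Appendix, reads
$$\psi(a)\equiv\lim_{N\to\infty}\frac1N\overline{\ln P\big[e^{-\tilde V(\mathbf X)-Nh(0)/2}\big]}=\frac12\min_\zeta\Big[S(\zeta)-\int h\,d\zeta\Big].\tag{4.4}$$
The minimizer $\zeta_a$ is unique and continuous in $a$. Hence $\psi'=Lm/2$, where $m(a)=L\int\sigma(2a+y)\,\zeta_a(dy)$.

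For a kernel $C(u-v)$ we have $B(u)=2a-2C(u)$. Let $\omega_k=2\pi k/L$ and $C_k=\int_0^LC(u)\cos\omega_ku\,du$. Stationarity of $\mathcal F(C,\zeta_a)$ means that for $k\ne0$
$$\frac1{C_k}=M\omega_k^2+\lambda-\Sigma_k,\qquad\Sigma_k=\int_0^L\sigma(B(u))\cos\omega_ku\,du,\tag{4.5}$$
$$\lambda=\mu+\int_0^L\sigma(B(u))\,du-m(a).\tag{4.6}$$
Equations of this type were obtained with replicas in Refs. [3,4]. References [5,6] restrict the functional to kernels with $1/C_k-M\omega_k^2$ constant.

We call a solution *admissible* if, for some positive measure $\rho$,
$$\ddot C(u)=\int_0^\infty\cosh[E(u-L/2)]\,\rho(dE),\qquad0<u<L.\tag{4.7}$$

**Result 1.** *For all $M,\mu,L>0$ and every $f$ of the form (2.2), the limit $\phi$ exists and there is at least one phase. Every phase depends only on $u-v$, is an admissible solution of Eqs. (4.5) and (4.6), and satisfies $\phi=\mathcal F(C,\zeta_a)$.*

**Result 2.** *Let $f=f_d$. Then either $\zeta_a=\delta_{y_*}$ (RS, where we set $x_c=1$), or $\zeta_a=(1-x_c)\delta_{y_1}+x_c\delta_{y_0}$ with $y_1<y_0$ and $0<x_c<1$ (1-step RSB). In the second case, with $B_i=2a+y_i$,*
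$$(1-x_c)y_1+x_cy_0=y_*,\tag{4.8}$$
$$\tfrac12x_cL^2[\sigma(B_1)-\sigma(B_0)]=\frac1{y_1}-\frac1{y_*},\tag{4.9}$$
$$x_c^2L^2\big[f(B_1)-f(B_0)-\tfrac12(B_0-B_1)\sigma(B_0)\big]=\ln\frac{y_*}{y_1}-1+\frac{y_1}{y_*}.\tag{4.10}$$
*If there is only one phase, the averaged law of $|\mathbf X^1-\mathbf X^2|^2/N$ tends to $\zeta_a$. In the RSB case the chains then fall into clusters, with distance $y_1$ within a cluster and $y_0$ between clusters. The cluster weights have the Poisson–Dirichlet law of parameter $x_c$.*

For the last result let $f=f_d$, with $M,\xi,d$ fixed. After $N\to\infty$ we let $\mu\to0$ and put $\ell=|\ln\mu|$. We consider two regimes:

- (A) $g$ is fixed and $L\to\infty$ at any rate.
- (B) $d<4$, $g\ell$ tends to a positive constant, and $L/\ell\to\infty$.

The sign $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants. Put $L_1=\min(L,\sqrt{\ell/g})$ and $\tau(a)=\sqrt{\ell/f(2a)}$.

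**Result 3.** *In either regime there is a constant $c_*>0$ such that eventually exactly one admissible solution has $\lambda\ge c_*gL_1$. This solution is the only phase, and*
$$a\simeq\frac1{2\sqrt{M\lambda}},\qquad\lambda\simeq Lx_c\,\sigma(2a),\qquad Lx_c\simeq\min(L,\tau(a)).\tag{4.11}$$
*In regime (A) let $L_c=\sqrt{\ell/f(0)}$ and fix $\eta>0$. Eventually the phase is RS if $L\le(1-\eta)L_c$, and has 1-step RSB if $L\ge(1+\eta)L_c$.*

## V. Interpolation Procedure

In this section we prove Result 1.

### A. The restricted free energy

Let $U_0,U_1$ be independent centered Gaussian functions of the chain, with bounded covariances $Q_0,Q_1$. Let $U_t=\sqrt t\,U_1+\sqrt{1-t}\,U_0$ have covariance $Q_t$. For a set $\mathcal A$ of chains, Gaussian integration by parts gives
$$\Omega(t)=\overline{\ln P\big[1_{\mathcal A}e^{-U_t-Q_t(\mathbf R,\mathbf R)/2}\big]},\qquad\Omega'(t)=-\frac12\overline{\langle(Q_1-Q_0)(\mathbf R^1,\mathbf R^2)\rangle_t}.\tag{5.1}$$

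We also use two standard facts. First, the logarithm of any restricted partition sum has Gaussian tails on the scale $\sqrt N$ [23]. Second, under $P$ the kernel $C_{\mathbf R}$ is a mean of $N$ independent terms, so it obeys Cramér's theorem with rate $I$ [24]. Its law is exponentially tight, because the squared $\tfrac14$-Hölder norm of one component of $\mathbf Y$ has an exponential moment.

For an open ball $O$ of kernels let
$$W_N(O)=P\big[1_{C_{\mathbf R}\in O}\,e^{-U-N\mathcal E(C_{\mathbf R})}\big].$$
Following Guerra and Toninelli [18], split the coordinates into two groups. Take $U_1=U$, and let $U_0$ be the sum of independent energies for the two groups. Convexity of $f$ gives $Q_1\le Q_0$. Since $O$ is convex, Eq. (5.1) shows that $\overline{\ln W_N(O)}$ is superadditive in $N$.

Thus $N^{-1}\overline{\ln W_N(O)}$ converges. Let $w(C)$ be the infimum of this limit over balls centered at $C$. The free energy restricted to the vicinity of $C$ is then $\Phi(C)=w(C)+\mathcal E(C)$. It is upper semicontinuous and at most $-I(C)+L^2f(0)/2$. Covering a large compact set by finitely many small balls, and using the two facts above, we get
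$$\phi=\max_C\Phi(C).\tag{5.2}$$
The same argument shows that $C_{\mathbf R}$ concentrates near the compact set $\mathcal M$ of maximizers. So phases exist and lie in $\mathcal M$.

### B. Upper bound

Let $a_+$ be the supremum of $a$ on $O$. By Jensen's inequality and Eq. (2.6), two chains with kernels in $O$ satisfy
$$\iint f(y)\ge L^2f(\bar y)\ge L^2f(2a_++|\mathbf X^1-\mathbf X^2|^2/N).$$
Apply Eq. (5.1) with $U_1=U$ and $U_0=\tilde V(\mathbf X)$, the classical potential with parameter $a_+$. Under $P$, $\mathbf X$ and $\mathbf Y$ are independent. Shrinking $O$, we find for every $C$
$$w(C)\le w_s(C)\equiv-I(C)+\psi(a).\tag{5.3}$$

### C. Lower bound

Let $C\in\mathcal M$, and let $\tilde C$ be any kernel with $I(\tilde C)<\infty$. For small rational $\epsilon>0$ put $C_\epsilon=(1-\epsilon)C+\epsilon\tilde C$. We claim that
$$w(C_\epsilon)\ge(1-\epsilon)w(C)+\epsilon w_s(\tilde C)-c\,\epsilon^{3/2}.\tag{5.4}$$
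As in the cavity method [19], we let a large group of coordinates act as a reservoir for a small one.

Group I has $N-n$ coordinates and group II has $n=\epsilon N$. Let $\mathcal A$ be the set on which their kernels lie within $r$ of $C$ and $\tilde C$ respectively, and $|\mathbf X^{\rm II}|^2/n$ is below a large constant. By Markov's inequality and concentration, this last condition does not change the limit (4.4). Constants below do not depend on $N,\epsilon,r$ or $t$.

Take $U_1=U$ and $U_0=U^{\rm I}+\tilde V(\mathbf X^{\rm II})$. Here $U^{\rm I}$ is the energy of group I in an independent $(N-n)$-dimensional potential. The classical potential $\tilde V$ is $n$-dimensional and has parameter $\tilde a-r$, where $\tilde a={\rm Tr}\,\tilde C/L>0$.

Let $N\to\infty$ and then $r\to0$. Then $\Omega(0)/N$ tends to $(1-\epsilon)w(C)+\epsilon w_s(\tilde C)$, while the upper limit of $\Omega(1)/N$ is at most $w(C_\epsilon)$. It remains to bound $\Omega'$.

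We have $y=(1-\epsilon)y^{\rm I}+\epsilon y^{\rm II}$. Put $\delta=y^{\rm II}-\bar y^{\rm II}$ and $\hat y=y-\epsilon\delta$. Taylor's formula and convexity give
$$f(y)\le(1-\epsilon)f(y^{\rm I})+\epsilon f(\bar y^{\rm II})+\epsilon f'(\hat y)\,\delta+\tfrac12f''(0)\epsilon^2\delta^2 .$$
After we apply $N\iint$, the first two terms are at most $Q_0$. On $\mathcal A$ the function $\delta$ is bounded, and $\iint\delta=0$. Moreover $f'(\hat y)$ is a uniformly Lipschitz function of $\sqrt{y^{\rm I}}$, because $\sqrt y\,f''(y)$ is bounded. Hence
$$Q_1-Q_0\le cN\big(\epsilon\sqrt{D^{\rm I}}+\epsilon^2\big).\tag{5.5}$$

Equation (3.3) does not apply to $\langle\cdot\rangle_t$, since the restriction to $\mathcal A$ destroys the quantum mapping. It does apply to the unrestricted measure with energy $\sqrt t\,U+\sqrt{1-t}\,U^{\rm I}$. Call its partition sum $Z_t$, and let $\mathcal K_t$ be the relative entropy of $\langle\cdot\rangle_t$ with respect to it. Then
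$$\overline{\mathcal K_t}=\overline{\ln Z_t}-\Omega(t)-\overline{\big\langle\sqrt{1-t}\,\tilde V+\tfrac12Q_t(\mathbf R,\mathbf R)\big\rangle_t}.\tag{5.6}$$

To estimate these terms let $Q^{\rm I}$ be the covariance of $U^{\rm I}$. Monotonicity and convexity of $f$ give
$$-n|f'(0)|\iint y^{\rm II}\le Q_1-Q^{\rm I}\le nL^2f(0).\tag{5.7}$$

1. The derivative of $\overline{\ln Z_t}$ is half the average of $(Q_1-Q^{\rm I})(\mathbf R^1,\mathbf R^1)-(Q_1-Q^{\rm I})(\mathbf R^1,\mathbf R^2)$ in the unrestricted measure. Within one chain, Eq. (3.2) with linear $\chi$ gives $\langle y^{\rm II}\rangle\le L/M$. By Eq. (5.7) the derivative is at least $-cn$. Comparing with $t=1$, we get $\overline{\ln Z_t}\le N\phi+cn+o(N)$.
2. Since $Q_0\ge Q^{\rm I}$, Eqs. (5.1) and (5.7) give $\Omega(t)\ge\Omega(0)-cn\ge Nw(C)-cn-o(N)$.
3. On $\mathcal A$ we have $\frac12Q_t(\mathbf R,\mathbf R)\ge N\mathcal E(C)-cN(\epsilon+r)$.
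4. Integration by parts gives $|\overline{\langle\tilde V\rangle_t}|\le cn$.

The leading terms cancel, because $C\in\mathcal M$ means $\phi=w(C)+\mathcal E(C)$. Thus $\overline{\mathcal K_t}\le cN(\epsilon+r)+o(N)$, uniformly in $t$. The entropy inequality and Eq. (3.3) now give
$$\frac{(N-n)M}{8L}\langle D^{\rm I}\rangle_t\le2\mathcal K_t+\ln2 .$$
Hence $\overline{\langle D^{\rm I}\rangle_t}\le c(\epsilon+r)+o(1)$. Together with Eq. (5.5) this proves Eq. (5.4).

Now combine Eq. (5.4) with $\Phi(C_\epsilon)\le\Phi(C)$, divide by $\epsilon$, and let $\epsilon\to0$. This gives
$$w(C)\ge w_s(\tilde C)-\tfrac12{\rm Tr}\,\Lambda_C(\tilde C-C),\tag{5.8}$$
where $-\Lambda_C/2$ is the derivative of $\mathcal E$:
$$(\Lambda_C\varphi)(u)=\int\sigma(B(u,v))\,[\varphi(u)-\varphi(v)]\,dv .$$
Taking $\tilde C=C$ and using Eq. (5.3), we get $w(C)=w_s(C)$. This is $\phi=\mathcal F(C,\zeta_a)$.

It follows that $\tilde C=C$ maximizes the right side of Eq. (5.8). Since $I$ is convex and $\psi$ is differentiable, it also maximizes $-I(\tilde C)-\frac12{\rm Tr}\,\Theta\tilde C$, where $\Theta=\Lambda_C-m(a)$. This Gaussian problem has a finite maximum only if $K+\Theta>0$, and its unique maximizer then gives
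$$C=(K+\Theta)^{-1}.\tag{5.9}$$

### D. Invariance along the chain

We first show that $C^t(u,v)=C(u+t,v+t)$ is analytic in $t$. With $G=K^{-1}$, Eq. (5.9) gives
$$C(u,v)=G(u-v)-\big(G_u,[\Theta-\Theta C\Theta]\,G_v\big),\qquad G_u=G(\cdot-u).$$
The map $u\mapsto G_u$ is continuously differentiable in $L^2$. Applying $\partial_u+\partial_v$, we obtain $(\partial_u+\partial_v)C=J(C)$, where
$$J(C)(u,v)=-\big(\dot G_u,[\Theta-\Theta C\Theta]G_v\big)-\big(G_u,[\Theta-\Theta C\Theta]\dot G_v\big).$$
At fixed $m$, $J$ is a bounded analytic map on a complex neighborhood of $\mathcal M$ in our space of kernels. This uses the exponential moment of $\nu$.

Each $C^t$ solves Eq. (5.9) with the same $m$, so $dC^t/dt=J(C^t)$. By Cauchy's theorem on analytic differential equations, $C^t$ is bounded and analytic in a strip about the real axis, uniformly in $C\in\mathcal M$.

Let $\Pi$ be a limit law of $C_{\mathbf R}$, and put $\gamma(t)=\int A_0A_t\,d\Pi$. This function is bounded and analytic on the real axis. By Eq. (3.4), its forward differences of all orders at $t=L/2$ are nonnegative for small steps. Hence so are its Taylor coefficients at that point.

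A power series with nonnegative coefficients and a finite radius of convergence has a real singularity (Pringsheim's theorem). The series therefore converges everywhere. Being bounded for $t>L/2$, it is constant. Since $\Pi$ is shift invariant, $\int(A_t-A_0)^2d\Pi=0$. So in every phase $B$, and hence $C$, depends only on $u-v$. Equation (5.9) becomes Eqs. (4.5) and (4.6).

To obtain Eq. (4.7), use Eq. (3.5) with
$$\mathbf F=\Xi\sum_ic_i\mathbf R(s_i)/\sqrt N,\qquad\sum_ic_i=0,\quad0<s_i<L/2 .$$
Here $\Xi$ is a bounded continuous function of $(B(0,s))_{0\le s\le L/2}$ with bounded support. In the limit, $\int\Xi^2\sum_{ij}c_ic_jC(s_i+s_j)\,d\Pi\ge0$. The argument of $\Xi$ determines $C$, so the sum is nonnegative in each phase.

By Eq. (4.5), $C$ is twice continuously differentiable on $(0,L)$. Taking difference quotients, we see that $\ddot C(s+s')$ is a positive definite kernel. By Widder's theorem [25], $\ddot C$ is then the two-sided Laplace transform of a positive measure. Symmetry about $L/2$ gives Eq. (4.7), and Result 1 is proved.

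### E. Response to a change of the disorder

We record a consequence for later use. For a phase $C$ let
$$e(p)=\int_0^Le^{-pB(u)}du-L\int e^{-p(2a+y)}\zeta_a(dy).$$
The mean of $B$ is $2a$, so $e\ge0$ by Jensen's inequality. Equation (4.6) says that $\lambda=\mu+2\int p\,e\,d\nu$.

Split $\nu=\nu_1+\nu_2$ into positive parts. Correspondingly $f=f_1+f_2$ and $U=U^{(1)}+U^{(2)}$, with independent terms. Multiply $U^{(2)}$ by $\theta$. The restricted free energy $\Phi_\theta(C)$ is convex in $\theta$. Equations (5.3) and (4.4), with $\zeta_a$ as a trial measure, give
$$\Phi_\theta(C)\le\phi+\tfrac12(\theta^2-1)L\int e\,d\nu_2,$$
with equality at $\theta=1$. Therefore $\Phi_\theta(C)$ is differentiable there, and
$$\partial_\theta\Phi_\theta(C)\big|_{\theta=1}=L\int e\,d\nu_2.\tag{5.10}$$

Take for $\nu_2$ the part of $\nu$ with $p>p_0$. Let $\phi_1$ be the limit (2.4) for $f_1$ alone. Convexity and $\Phi_0(C)\le\phi_1$ give
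$$\lambda\ge2p_0(\phi-\phi_1)/L.\tag{5.11}$$

## VI. Results and Discussion

From now on $f=f_d$. In this section we prove the first part of Result 2, and Result 3.

### A. The number of steps

We follow the argument used for spherical spin glasses [26]. As recalled in the Appendix, $\zeta_a$ is carried by the interior global minima of a function $\Gamma$ with
$$\Gamma''=\Delta^{-2}-h''.\tag{6.1}$$
This has the sign of $(h'')^{-1/2}-\Delta$. The first term is proportional to $(\xi^2+4a+2y)^{1+d/4}$ and $\Delta$ is concave, so the difference is strictly convex. Thus $\Gamma''$ has at most two zeros. Three minima of $\Gamma$ would require four, so $\zeta_a$ has at most two atoms.

With two atoms, $\Delta=y_1+x_c(y-y_1)$ between them. At both atoms $\Gamma'=0$, and $\Gamma$ takes the same value. Hence $\int_{y_1}^{y_0}\Gamma''dy=0$ and $\int_{y_1}^{y_0}(y-y_1)\Gamma''dy=0$. These are Eqs. (4.9) and (4.10), while Eq. (4.8) is the condition on the mean.

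### B. The frequency dependence of the self-energy

Let $b^2=4f''(0)$. Every admissible solution satisfies
$$0<\Sigma_k\le2b^2C_k.\tag{6.2}$$
Indeed, by Eq. (4.7), $-\dot C$ is positive, strictly decreasing and convex on $(0,L/2)$, and vanishes at $L/2$. For $k\ge1$, integration by parts gives
$$C_k=\frac2{\omega_k}\int_0^{L/2}(-\dot C)\sin\omega_ku\,du,\qquad\Sigma_k=\frac2{\omega_k}\int_0^{L/2}4f''(B)(-\dot C)\sin\omega_ku\,du .$$
Cut both integrals into half periods. This gives alternating sums with decreasing terms. For $C_k$ the terms, continued by zeros, form a convex sequence, so the sum is at least half its first term. For $\Sigma_k$ the sum is positive and at most its first term. Since $4f''(B)\le b^2$, Eq. (6.2) follows.

Suppose now that $\lambda\ge5b$. Equations (4.5) and (6.2) give $1/C_k+2b^2C_k\ge5b$, which excludes $1/4\le bC_k\le2$. By Eq. (4.7), $C_k$ is a positive mixture of terms $1/(\omega_k^2+E^2)$, so $C_k\le4C_{k+1}$. Since $C_k\to0$, downward induction shows that $bC_k<1/4$ for all $k\ge1$. Then $1/C_k\ge\lambda-b/2$, and
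$$0<\Sigma_k\le3b^2/\lambda\qquad(\lambda\ge5b).\tag{6.3}$$

### C. The center of mass in a large volume

We work in regime (A) or (B), uniformly for $a$ in a bounded interval. Define
$$z(a)=\mu+L\sigma(2a)-m(a)\ge\mu .$$
We shall show that
$$Lx_c\simeq\min(L,\tau(a)),\qquad z(a)\simeq Lx_c\,\sigma(2a).\tag{6.4}$$

Put $h_0=h(0)$ and $e^{\ell'}=y_*\sqrt{h_0}=2\sqrt{f(2a)}/\mu$, so that $\ell'\simeq\ell$. In the RS case set $y_0=y_1=y_*$. The condition $\Gamma''(y_0)\ge0$ reads $y_*^2h''(y_0)\le1$. Since $h''(y)\asymp h_0(1+y)^{-2-d/2}$, it forces $y_0\to\infty$. For $y<y_1$, the condition $\Gamma(y)\ge\Gamma(y_1)$ gives
$$\int_y^{y_1}(y'-y)h''(y')\,dy'\le\ln(y_1/y).\tag{6.5}$$

In the RS case, at fixed $y$, the left side is $h(y)-o(h_0)$ and the right side is at most $\ell+O(1)$. Taking $y$ small, we get $h_0\le(1+o(1))\ell$, that is, $L\le(1+o(1))\tau(a)$. Also $z=\mu+L[\sigma(2a)-\sigma(2a+y_*)]$. So Eq. (6.4) holds.

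In the RSB case we first show that $y_1\to0$. Suppose instead that $y_1\ge2\eta$ along a subsequence. Equation (6.5) gives $h_0\le c\ln(y_1/\eta)$. At a zero of $\Gamma''$ beyond $y_1$ we have $y^2h''(y)\ge1$, so $h_0\ge c\,y_1^{d/2}$. Hence $y_1$ and $h_0$ are bounded, and $y_*\to\infty$. This contradicts Eq. (4.10), whose left side is at most $h_0$.

With $q=y_*/y_1>1$, Eqs. (4.9) and (4.10) now give
$$q-1\asymp x_c\sqrt{h_0}\,e^{\ell'},\qquad x_c^2h_0\simeq\ln q-1+1/q .$$
So $(q-1)^2/(\ln q-1+1/q)\asymp e^{2\ell'}$. This ratio stays bounded when $q$ does. Therefore $q\to\infty$, $\ln q\simeq\ell$, and $x_c^2h_0\simeq\ell$. This is $Lx_c\simeq\tau(a)$, which requires $L\ge(1-o(1))\tau(a)$.

Next, Eq. (4.9) gives
$$z=\frac2{Ly_1}+L[\sigma(2a)-\sigma(B_1)].\tag{6.6}$$
The ratio of the second term to the first is of order $h_0y_1^2\asymp1/\ell$. Using Eq. (4.9) again, we obtain Eq. (6.4).

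We also need the derivative of $z$. Eliminate $y_0$ by Eq. (4.8), and regard the logarithms of Eqs. (4.9) and (4.10) as equations in $a$, $\ln x_c$ and $\ln y_1$. The derivatives of $\ln y_0$ are bounded. Since $y_1\to0$ and $y_0,q\to\infty$, the differentials of the two equations are, up to $o(1)$ in each coefficient,
$$d\ln x_c+d\ln\sigma(2a)+d\ln y_1=0,\qquad2\,d\ln x_c+d\ln f(2a)=0 .$$
The implicit function theorem, the continuity of $\zeta_a$ and Eq. (6.6) then give
$$\frac{d\ln z}{da}=-\frac{4+d}{\xi^2+4a}+o(1)\qquad\text{(RSB)}.\tag{6.7}$$
The RS expression for $z$ also has a bounded logarithmic derivative, because $|f'''|\le cf''$. Since $z$ is continuous, $\ln z$ is uniformly Lipschitz.

### D. A lower bound on $\lambda$

We show that every phase has $\lambda\ge c_*gL_1$, by estimating the two terms in Eq. (5.11).

For $\phi$ we use the bound of Feynman and Kleinert [27]. Fix $\alpha>0$. Apply Jensen's inequality to the integral over $\mathbf Y$, with the trial covariance $1/\tilde C_k=M\omega_k^2+\mu+1/(4M\alpha^2)$. Bounding sums by integrals gives $\tilde a\le\alpha$ and $I(\tilde C)\le L/(8M\alpha)$.

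The trial average of $U$ is a Gaussian function of $\mathbf X$. Its covariance is $NL^2[f(2\tilde a+|\mathbf X^1-\mathbf X^2|^2/N)+o(1)]$, uniformly as $N\to\infty$. Its contribution to $\phi$ is therefore $\phi_{\rm cl}(\tilde a)$, where $\phi_{\rm cl}(a)=\psi(a)+L^2f(2a)/2$.

Now $\phi_{\rm cl}'=-L(z-\mu)/2\le0$. Also $\phi_{\rm cl}\ge\frac12x_c[h(0)-h(y_0)]$, because $S\ge0$. With Eq. (6.4) this gives
$$\frac\phi L\ge\Big(\frac12-o(1)\Big)\min(L,\tau(\alpha))\,f(2\alpha)-\frac1{8M\alpha}.$$
In regime (A) take $\alpha=1$. In regime (B) the first term decays like $\alpha^{-d/4}$, so it exceeds the second for a large fixed $\alpha$. In both cases $\phi/L\ge c_1gL_1$ eventually, with some constant $0<c_1\le1$.

Choose $p_0$ so that $f_1(0)=c_1^2g/9$, decreasing $c_1$ if necessary. This choice does not depend on $g$. Let $L'=\sqrt{\ell/f_1(0)}$. If $L\le L'$, the annealed bound gives $\phi_1/L\le Lf_1(0)/2\le c_1gL_1/3$.

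If $L>L'$, we use that $L^{-1}\ln{\rm Tr}\,e^{-L\hat H}$ decreases with $L$, and apply the annealed bound at length $L'$. With $\omega=\sqrt{\mu/M}$,
$$\frac{\phi_1}L\le\frac{L'f_1(0)}2-\frac{\ln[2\sinh(\omega L'/2)]}{L'}+\frac{\ln[2\sinh(\omega L/2)]}L\le\sqrt{\ell f_1(0)}+\frac\omega2,$$
as soon as $L'\ge\sqrt M$. In both cases $\phi_1/L\le c_1gL_1/3+o(1)$. Equation (5.11) gives the claim with $c_*=p_0c_1$.

### E. Uniqueness

Consider any admissible solution with $\lambda\ge c_*gL_1$. In both regimes $\lambda$ is bounded below, $g/\lambda^2\to0$, and $L\sqrt\lambda\to\infty$. By Eq. (6.3), $C_k\simeq1/(M\omega_k^2+\lambda)$ uniformly in $k$. Hence
$$a\simeq\frac1{2\sqrt{M\lambda}},\qquad\|C\|^2\equiv\int_0^LC^2du\simeq\frac a{2\lambda}.\tag{6.8}$$

Let $\tilde\sigma(u)=\sigma(2a-2C(u))-\sigma(2a)$, so that $\lambda=z(a)+\int\tilde\sigma$. Since $\int C=0$, Taylor's formula gives $0\le\int\tilde\sigma\le cg\|C\|^2=o(\lambda)$. Thus $\lambda\simeq z(a)$, and Eq. (4.11) follows from Eq. (6.4). In regime (A) we have $a\to0$ and $\tau(a)\simeq L_c$, so Sec. VI C also gives the statement about the transition.

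In regime (B), and in regime (A) for $L\ge L_c$, Eq. (4.11) becomes
$$\frac{(\xi^2+4a)^{1+d/4}}{a^2}\simeq8M\pi^{-d/4}\sqrt{d\,g\,\ell}.\tag{6.9}$$
For $d<4$ the left side decreases strictly from $\infty$ to $0$, so the root is unique.

Now let $C$ and $\tilde C$ be two such solutions, with $\lambda\ge\tilde\lambda$, and let $\delta$ denote differences between them. Subtract their equations (4.5), multiply by $\delta C_k/L$, and sum. We get
$$\mathcal Q\equiv\frac1L\sum_{k\ne0}\frac{(\delta C_k)^2}{C_k\tilde C_k}=-\delta a\,\delta z-\delta a\int\delta\tilde\sigma+\int\delta C\,\delta\tilde\sigma .\tag{6.10}$$
The bound on $C_k$ and the Schwarz inequality give
$$\|\delta C\|^2\le\frac{2\mathcal Q}{\lambda\tilde\lambda},\qquad(\delta a)^2\le\frac{\mathcal Q}L\sum_{k\neq0}C_k\tilde C_k\le\frac{2\tilde a\,\mathcal Q}\lambda.\tag{6.11}$$

Put $v=\|C\|+\|\tilde C\|$, so that $v^2\le c/\tilde\lambda$. Taylor's formula and $\int\delta C=0$ give
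$$\|\delta\tilde\sigma\|\le cg(\|\delta C\|+v|\delta a|),\qquad\Big|\int\delta\tilde\sigma\Big|\le cgv(\|\delta C\|+v|\delta a|).$$
So the last two terms of Eq. (6.10) are at most $cg\mathcal Q/(\lambda\tilde\lambda)=o(1)\mathcal Q$.

In regime (A), the Lipschitz bound on $\ln z$ gives $|\delta a\,\delta z|\le c\lambda(\delta a)^2\le c\tilde a\mathcal Q=o(1)\mathcal Q$.

In regime (B), both $a$ and $\tilde a$ tend to the root of Eq. (6.9). Equations (6.7), (6.8) and (6.11) then give
$$|\delta a\,\delta z|\le(1+o(1))\,\frac{(4+d)\lambda}{\xi^2+4a}\,\frac a{2\lambda}\,\mathcal Q\le\Big(\frac{4+d}8+o(1)\Big)\mathcal Q,$$
and $(4+d)/8<1$.

In both regimes it follows that $\mathcal Q=0$ eventually. Together with Result 1 and Sec. VI D, this proves Result 3.

### F. The size of the chain

Equation (6.9) gives the radius of gyration $R_g=\sqrt{Na}$ in the glassy phase, and shows that it saturates as a function of $L$. In regime (B), when the limit of $g\ell$ is small, we have $a\gg\xi^2$. To leading order,
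$$\lambda=\frac{d^{4/(4-d)}}{(2\pi)^{2d/(4-d)}}M^{(4+d)/(4-d)}(g\ell)^{4/(4-d)},\qquad x_c=\frac1L\left[\frac{d^{d-2}}{(2\pi)^d}g^2M^d\ell^{d-2}\right]^{-1/(4-d)}.$$
These are the formulas of Refs. [5,6], and they give $R_g\propto(g\ell)^{-1/(4-d)}$.

At fixed $g$ the chain eventually becomes smaller than the correlation length. Equation (6.9) then gives $R_g\propto(g\ell)^{-1/8}$, the scale known for smooth potentials in a fixed dimension [28].

We can also measure the error of the trial Hamiltonian of Refs. [5,6]. Since $\Sigma_k>0$ and $\Sigma_k\to0$, a frequency independent self-energy is never exact. By Eq. (6.3), however, $\Sigma_k/\lambda=O(1/\ell)$ in the glassy phase of Result 3, uniformly in $k$.

## VII. Physical Interpretation of the Solution

It remains to prove the second part of Result 2. Suppose that there is one phase, so that $C_{\mathbf R}\to C$ in probability. Let $\nu_2$ be the restriction of $\nu$ to any interval.

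Equation (5.10) and the exponential Chebyshev inequality, applied within a small ball about $C$, show that $-U^{(2)}/N\to L\int e\,d\nu_2$ in probability. The convergence also holds in the mean, since two integrations by parts give $\overline{\langle(U^{(2)})^2\rangle}\le cN^2$.

Let $y_{ij}=|\mathbf X^i-\mathbf X^j|^2/N$. By Eqs. (2.6) and (3.3), the covariance of $U^{(2)}$ between two different chains is $N[L^2f_2(2a+y_{ij})+o(1)]$ in probability. Its variance is $N[L\int f_2(B)\,du+o(1)]$.

Let $F$ be a bounded continuous function of the distances $y_{ij}$ among $n$ chains. Integrating $\overline{\langle U^{(2)}(\mathbf R^1)F\rangle}$ by parts, we obtain in any subsequential limit
$$n\,\overline{\langle F\varphi(y_{1,n+1})\rangle}=\overline{\langle F\rangle}\int\varphi\,d\zeta_a+\sum_{j=2}^n\overline{\langle F\varphi(y_{1j})\rangle},\tag{7.1}$$
with $\varphi(y)=f_2(2a+y)$. Since $\nu$ has a positive density, shrinking the interval gives Eq. (7.1) for every $\varphi=e^{-py}$ with $p>0$. By uniqueness of Laplace transforms it holds for every bounded $\varphi$.

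The case $n=1$ says that $y_{12}$ has the law $\zeta_a$. The remaining cases are the Ghirlanda–Guerra identities for the positive definite array $e^{-y_{ij}}$. These identities and the law of one entry determine the law of such an array, which is that of the corresponding Ruelle cascade (Ref. [23], Chap. 2). For two atoms this is the cluster structure stated in Result 2.

The weights of the clusters can thus be written as
$$W_\alpha=\frac{e^{-L\varepsilon_\alpha}}{\sum_\gamma e^{-L\varepsilon_\gamma}},$$
where the $\varepsilon_\alpha$ form a Poisson process with density proportional to $e^{Lx_c\varepsilon}$. This is the distribution that Shiferaw and Goldschmidt inferred from the replica solution, following Refs. [7,29].

By Eq. (4.11) the rate $Lx_c$ in the glassy phase is asymptotically $\sqrt{\ell/f(2a)}$, which does not depend on $L$. The same rate governs the lowest of $\mathcal V$ independent Gaussian energies of variance $Nf(2a)$, when $\ln\mathcal V=N\ell/2$. So the extreme value argument of Ref. [6] gives the right leading answer when it is applied to the potential averaged over the chain. Our states are clusters of configurations, and we do not claim that each is a single eigenfunction.

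## VIII. Concluding Remarks

We have shown that in large dimension the replica equations for a polymer in a static random medium hold at all values of the parameters. The absence of arc length dependence between replicas follows from Eq. (3.3), and invariance along the chain follows from reflection positivity. For long chains in a large volume the equilibrium phase is unique. The glass transition, the law $x_c\simeq L_c/L$, the weights of the states and the size of the chain are then properties of the model itself. All of this applies equally to a quantum particle at inverse temperature $L$.

There are three limitations. First, outside the regimes of Result 3 the equations may have several admissible solutions, and Result 1 does not say which is realized. Second, we have treated closed chains only. Third, the limit $N\to\infty$ is taken first. For white noise in a fixed dimension the lowest energies are governed by a Gagliardo–Nirenberg constant [11], so the prefactors in Sec. VI F should not be read as exact for that problem.

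## Appendix

Here we derive Eq. (4.4) from the one-site case of the formula of Ben Arous and Kivimae (Ref. [14], second paper, Sec. 1.1). We write their result with $r=2|\mathbf X|^2/N$ and with squared distances in place of overlaps. For $h$ of the form (2.2),
$$2\psi=\sup_{r>0}\inf_\zeta\mathcal P(r,\zeta),\qquad\mathcal P=-\int h\,d\zeta+\int_0^r\Big(\frac1\Delta-\frac1y\Big)dy+\ln\frac r{y_*}+1-\frac r{y_*}.$$
Here $\zeta$ runs over probability measures with compact support in $(0,r]$. The value is attained at a unique pair $(r,\zeta)$, characterized by two conditions. The mean of $\zeta$ is $y_*$, and $\zeta$ is carried by the global minima on $(0,r]$ of a function $\Gamma$ with
$$\Gamma'(y)=-h'(y)-\int_y^r\Delta^{-2}dy' .$$
Since $\Gamma'(r)>0$, these minima are interior. This gives Eq. (6.1).

Now let $\zeta$ be any probability measure on $[0,\infty)$ with mean $y_*$. Then $\partial_r\mathcal P=1/\Delta(r)-1/y_*\ge0$, and $\mathcal P\to S(\zeta)-\int h\,d\zeta$ as $r\to\infty$. Moving the mass above $r$ to $r$ does not increase $\mathcal P(r,\zeta)$. Moving the mass below $\eta$ to $\eta$ increases it by at most $c\eta$. Hence $2\psi\le S(\zeta)-\int h\,d\zeta$. Equality holds for the optimal pair, because $\Delta=y_*$ beyond its support. This proves Eq. (4.4).

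The minimizer is unique, because $S$ is strictly convex where it is finite. Measures with mean $y_*$ form a tight family. By Fatou's lemma $S$ is lower semicontinuous, and it is infinite on a limit measure with smaller mean. So every limit point of $\zeta_{a'}$ as $a'\to a$ is a minimizer at $a$. This proves that $\zeta_a$ is continuous, and the formula for $\psi'$ follows.
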